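\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}

\begin{document}
\title[Linear partial quotients]{Algebraic power series with linear partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a finite field there are algebraic power series of degree larger than two whose continued fractions have partial quotients of bounded degree. Lasjaunias and Yao asked whether, in odd characteristic, such a series can fail to be hyperquadratic. We show that it can. Over every finite field of odd characteristic, and in every even degree starting from four, we give an explicit algebraic series that has only linear partial quotients and satisfies no Riccati equation. We also show that every algebraic power series is a sum of two algebraic series with only linear partial quotients. Both results come from an analogue of a circle, on which the continued fraction algorithm reduces to a full shift.
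\end{abstract}

\maketitle

\section{Introduction}
Let $q$ be a power of an odd prime $p$, let $K=\F_q(T)$, and let $K_\infty=\F_q((1/T))$ denote the field of formal Laurent series. Every $\xi\in K_\infty\setminus K$ has an infinite continued fraction expansion
\[\xi=[a_0,a_1,a_2,\ldots]=a_0+\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}},\]
with $a_n\in\F_q[T]$ and $\deg a_n\geq 1$ for $n\geq 1$. The series $\xi$ is \emph{badly approximable} if the degrees of the $a_n$ are bounded. We will call it \emph{flat} in the extreme case where $\deg a_n=1$ for all $n\geq 1$. We are interested in the series with these properties that are algebraic over $K$.

It is expected that a real algebraic number of degree at least three always has unbounded partial quotients. Baum and Sweet \cite{BS76} discovered that the analogous statement fails for power series, by finding a badly approximable cubic series over $\F_2$. In \cite{BS77} they went on to describe all the flat series over $\F_2$ by a single quadratic equation containing a free parameter, and this gives a large supply of algebraic examples. Their description depends on the additivity of squaring in characteristic two.

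The first examples in odd characteristic are due to Mills and Robbins \cite{MR86}, and larger families were found by Lasjaunias and Ruch \cite{LR02} and by Lasjaunias and Yao \cite{LY15}. All of these are \emph{hyperquadratic}, that is, they are irrational solutions of an equation
\begin{equation}\label{e:hyper}
\xi=\frac{A\xi^{r}+B}{C\xi^{r}+D},\qquad A,B,C,D\in\F_q[T],
\end{equation}
with $r$ a power of $p$. Such an equation determines the later partial quotients in terms of the earlier ones, and it is this recursion that makes the expansion accessible. Lasjaunias and Yao \cite{LY15} asked whether there is any badly approximable algebraic series in odd characteristic that is not hyperquadratic.

We answer this question by using the involution $T\mapsto -T$ in place of the Frobenius map. Fix a non-square $\nu\in\F_q$, and let $\calE=\F_q[[T^{-2}]]$. To any $u\in\calE$ we attach the series
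\begin{equation}\label{e:xiu}
\xi_u=u+\sqrt{u^2+T^2-\nu},
\end{equation}
where the square root is the one with leading term $T$. Our first result shows that, as in the equation of Baum and Sweet, the parameter can be chosen freely.

\begin{thm}\label{t:circle}
For every $u\in\calE$ the series $\xi_u$ is flat. More precisely, there are unique $c_0,c_1,\ldots\in\F_q$ such that
\begin{equation}\label{e:J}
\xi_u=T+c_0+\cfrac{c_0^2-\nu}{2T+c_1-c_0+\cfrac{c_1^2-\nu}{2T+c_2-c_1+\cdots}},
\end{equation}
and $u\mapsto(c_n)_{n\geq0}$ is a bijection from $\calE$ to the set of all sequences in $\F_q$.
\end{thm}

If $u$ is algebraic then so is $\xi_u$. In order to see that it need not be hyperquadratic, we recall that every hyperquadratic series satisfies a \emph{Riccati equation}
\begin{equation}\label{e:Riccati}
\xi'=a\xi^2+b\xi+c,\qquad a,b,c\in K,
\end{equation}
where the derivative is taken with respect to $T$.

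\begin{thm}\label{t:main}
For every odd $q$ and every even $d\geq4$ there is a flat algebraic series of degree $d$ over $K$ that satisfies no Riccati equation, and hence is not hyperquadratic. Specifically, if $d=2m$ we may take $\xi_u$, where $u\in T^{-2}\calE$ is the solution of
\begin{equation}\label{e:u}
u(u-1)(u+1)^{m-2}=\frac{(T^2-\nu)^2}{T^4(T^2-1)}.
\end{equation}
For $d=4$ we may also take
\begin{equation}\label{e:quartic}
\xi=\frac{\sqrt{T^4+1}+\sqrt{T^6+(1-\nu)T^4+1}}{T^2},
\end{equation}
where the square roots have leading terms $T^2$ and $T^3$.
\end{thm}

\begin{rem}
Four is the smallest possible degree for such an example. Indeed, if $\xi$ has degree two or three then $1,\xi,\xi^p,\xi^{p+1}$ are linearly dependent over $K$, so $\xi$ is hyperquadratic. On the other hand, an algebraic series of the form $\xi_u$ always has even degree (see Remark \ref{r:even}), and we do not obtain examples of odd degree.
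\end{rem}

\begin{rem}
Roth's theorem is false in positive characteristic, as was shown by Mahler \cite{Mahler49}. A flat series satisfies $|\xi-P/Q|\geq q^{-1}|Q|^{-2}$ for all polynomials $P$ and $Q\neq0$, where $|Q|=q^{\deg Q}$. Theorem \ref{t:main} thus gives explicit algebraic series, outside the Riccati class, for which the conclusion of Roth's theorem holds in its strongest form.
\end{rem}

Hall \cite{Hall47} proved that every real number is a sum of two numbers whose partial quotients, after the integer part, are at most four. Our last result is an analogue of this theorem inside the field of algebraic series. It shows that the flat algebraic series are not confined to any special class of extensions of $K$.

\begin{thm}\label{t:Hall}
Every algebraic $\alpha\in K_\infty$ is a sum of two flat algebraic series. Moreover, there is a single flat algebraic series $\xi$ with $\alpha\in K(\xi)$.
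\end{thm}

\begin{rem}
The series $\xi_u$ are the solutions of $\xi(T)\xi(-T)=\nu-T^2$ with leading term $T$, and we think of this set as a circle. The idea of looking for badly approximable algebraic points on circles comes from complex continued fractions. Bosma and Gruenewald \cite{BG12}, extending an example of Hensley, showed that the points on the circle $z\bar z=n$ have bounded Hurwitz partial quotients when the integer $n$ is not a sum of two squares. Hines \cite{Hines19} treated general imaginary quadratic fields by means of anisotropic Hermitian forms. Theorem \ref{t:circle} is a function field counterpart of these results, with the circle chosen so that the bound on the partial quotients is the smallest possible.
\end{rem}

\begin{rem}
Over the reals, and with $\nu=1$, recurrence coefficients of the shape appearing in \eqref{e:J} are known from the theory of orthogonal polynomials on the unit circle. They occur in the work of Derevyagin, Vinet and Zhedanov \cite{DVZ12}, where the role of the $c_n$ is played by the Schur parameters. There the expansion terminates if some $c_n^2=1$. Replacing $1$ by a non-square rules this out for every choice of the parameters.
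\end{rem}

\section{Background and notation}
Throughout, \emph{algebraic} means algebraic over $K$. We write
\[\pi=T^2-\nu,\]
which is an irreducible polynomial. We denote by $v_\pi$ the corresponding valuation of $K$, and by $K_\pi$ the completion.

\subsection{Continued fractions}
For a nonzero $\xi\in K_\infty$ with leading term $cT^n$ we let $|\xi|=q^n$, and we let $\calO=\F_q[[1/T]]$ denote the unit ball. Every $\xi$ is uniquely a sum of a polynomial and a series of absolute value less than one. The partial quotients of $\xi$ are obtained by setting $\alpha_0=\xi$, letting $a_n$ be the polynomial part of $\alpha_n$, and setting $\alpha_{n+1}=1/(\alpha_n-a_n)$. This process terminates if and only if $\xi\in K$ (see \cite{Schmidt00} for the basic theory).

Adding a polynomial to $\xi$ changes only $a_0$, and for $c\in\F_q^*$ we have
\[c\,[a_0,a_1,a_2,\ldots]=[ca_0,c^{-1}a_1,ca_2,\ldots].\]
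Consequently, if $\xi$ is flat then so is $c\xi+P$, for any $c\in\F_q^*$ and $P\in\F_q[T]$.

\subsection{The involution}
For $\xi\in K_\infty$ let $\bar\xi(T)=\xi(-T)$. This is an isometric field automorphism of $K_\infty$. It maps $K$ to itself, and hence takes algebraic series to algebraic series. We say that $\xi$ is \emph{even} if $\bar\xi=\xi$ and \emph{odd} if $\bar\xi=-\xi$. The even and odd parts $(\xi\pm\bar\xi)/2$ of an algebraic series are again algebraic. The ring $\calE$ consists of the even elements of $\calO$; it is a complete discrete valuation ring with uniformizer $T^{-2}$.

If $w^2$ is even then $\bar w=\pm w$. A square root of an even series is thus even or odd, according to the parity of the exponent of its leading term.

\subsection{Hensel's lemma}
We will use the following standard form of Hensel's lemma.

\begin{thm*}[Hensel]
Let $R$ be a complete discrete valuation ring, and let $F_1,\ldots,F_n\in R[X_1,\ldots,X_n]$. Any common zero of the $F_i$ in the residue field at which the Jacobian matrix is invertible lifts to a unique common zero in $R^n$.
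\end{thm*}

The Jacobian matrix is also invertible at the lifted zero. It follows that the coordinates of this zero are separably algebraic over any subfield containing the coefficients of the $F_i$ (see \cite[Chapter VIII, \S5]{Lang02}).

\subsection{Riccati equations}
The derivation $d/dT$ extends continuously to $K_\infty$ and to $K_\pi$. On $K_\pi$ it preserves the valuation ring and satisfies $v_\pi(f')\geq v_\pi(f)-1$. It also has a unique extension to any separable algebraic extension $L$ of $K$. By uniqueness, this extension commutes with the $K$-automorphisms of $L$, and with the $K$-embeddings of $L$ into $K_\infty$ or $K_\pi$.

We recall why \eqref{e:hyper} implies \eqref{e:Riccati}. If $r=1$ then $\xi$ is quadratic, and $\xi'\in K(\xi)=K+K\xi$. If $r>1$ we write $\xi^r=(D\xi-B)/(A-C\xi)$. The left hand side has derivative zero, so that
\[(AD-BC)\xi'=(D\xi-B)(A'-C'\xi)-(D'\xi-B')(A-C\xi).\]
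Here $AD-BC\neq0$ because $\xi\notin K$.

\section{The circle and the shift map}
In this section we study the continued fraction algorithm on the set
\[\calC=\{\xi\in T+\calO\;:\;\xi\bar\xi=-\pi\},\]
and we find a necessary condition for a point of $\calC$ to satisfy a Riccati equation.

\subsection{Parametrization}
We first identify $\calC$ with the family \eqref{e:xiu}.

\begin{lem}\label{l:param}
The map $u\mapsto\xi_u$ is a bijection from $\calE$ to $\calC$. Moreover, $u\in K(\xi_u)$.
\end{lem}
\begin{proof}
For $u\in\calE$ the series
\[w=\sqrt{u^2+\pi}=T\sqrt{1+T^{-2}(u^2-\nu)}\]
exists by Hensel's lemma. It is odd and lies in $T+\calO$. Hence $\xi_u=u+w$ lies in $T+\calO$ and satisfies $\xi_u\bar\xi_u=u^2-w^2=-\pi$. The map is injective because $u$ is the even part of $\xi_u$.

Conversely, let $\xi\in\calC$ have even part $u$ and odd part $w$. Then $u\in\calE$, $w\in T+\calO$ and $u^2-w^2=-\pi$, so $\xi=\xi_u$. Finally,
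\[2u=\xi_u+\bar\xi_u=\xi_u-\pi/\xi_u\in K(\xi_u).\qedhere\]
\end{proof}

\begin{rem}\label{r:even}
Let $\xi\in\calC$ be algebraic of degree $d$. Since $\bar\xi=-\pi/\xi$, the involution is an automorphism of $K(\xi)$ preserving $K$, so it commutes with the norm from $K(\xi)$ to $K$. If $f$ is the norm of $\xi$ then $f\bar f=(-\pi)^d$. As $\bar\pi=\pi$, we get that $d=2v_\pi(f)$ is even.
\end{rem}

\subsection{The shift map}
Any $\xi\in\calC$ can be written uniquely as $\xi=T+c+\eta$, with $c\in\F_q$ and $|\eta|<1$. We call $c$ the \emph{digit} of $\xi$. The next proposition shows that one step of the continued fraction algorithm, followed by an affine map depending only on the digit, brings us back to $\calC$.

\begin{prop}\label{p:shift}
Let $c\in\F_q$. If $\xi=T+c+\eta\in\calC$ has digit $c$, then $|\eta|=q^{-1}$ and
\[\sigma(\xi):=\frac{c^2-\nu}{\eta}+c-T\]
lies in $\calC$. The map $\sigma$ is a bijection from the set of points of $\calC$ with digit $c$ onto $\calC$. Its inverse is
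\[\psi_c(\zeta)=T+c+\frac{c^2-\nu}{\zeta+T-c},\]
and $|\psi_c(\zeta_1)-\psi_c(\zeta_2)|=q^{-2}|\zeta_1-\zeta_2|$ for all $\zeta_1,\zeta_2\in\calC$.
\end{prop}
\begin{proof}
Let $\mu=c^2-\nu$, which is nonzero since $\nu$ is not a square. For any $\eta\in K_\infty$, the series $\xi=T+c+\eta$ satisfies
\begin{equation}\label{e:expand}
\xi\bar\xi+\pi=\mu+(c+T)\bar\eta+(c-T)\eta+\eta\bar\eta.
\end{equation}
If $\eta\neq0$ and $\zeta=\mu/\eta+c-T$, then
\[\zeta\bar\zeta+\pi=\frac{\mu^2}{\eta\bar\eta}+\frac{\mu(c+T)}{\eta}+\frac{\mu(c-T)}{\bar\eta}+\mu.\]
Comparing the two expressions gives
\begin{equation}\label{e:invariance}
\zeta\bar\zeta+\pi=\frac{\mu}{\eta\bar\eta}\,(\xi\bar\xi+\pi).
\end{equation}

Now suppose that $\xi\in\calC$ has digit $c$, and let $e$ be the coefficient of $T^{-1}$ in $\eta$. The constant term on the right hand side of \eqref{e:expand} is $\mu-2e$, so $e=\mu/2\neq0$. Hence $|\eta|=q^{-1}$ and $\mu/\eta\in2T+\calO$. It follows that $\sigma(\xi)\in T+\calO$, and \eqref{e:invariance} shows that $\sigma(\xi)\in\calC$.

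Conversely, if $\zeta\in\calC$ then $\zeta+T-c\in2T+\calO$, so $\eta=\mu/(\zeta+T-c)$ has absolute value $q^{-1}$. By \eqref{e:invariance}, the series $\psi_c(\zeta)=T+c+\eta$ is a point of $\calC$ with digit $c$. The two maps are clearly inverse to each other. The last assertion follows from
\[\psi_c(\zeta_1)-\psi_c(\zeta_2)=\frac{\mu(\zeta_2-\zeta_1)}{(\zeta_1+T-c)(\zeta_2+T-c)}.\qedhere\]
\end{proof}

We can now read off the partial quotients of any point of $\calC$.

\begin{cor}\label{c:cf}
Let $\xi\in\calC$, let $c_n$ be the digit of $\sigma^n(\xi)$, and define $\lambda_n\in\F_q^*$ by
\[\lambda_0=1,\qquad\lambda_{n+1}=\frac{1}{\lambda_n(c_n^2-\nu)}.\]
Then the partial quotients of $\xi$ are $a_0=T+c_0$ and
\[a_n=\lambda_n(2T+c_n-c_{n-1}),\qquad n\geq1.\]
In particular, $\xi$ is flat.
\end{cor}
\begin{proof}
Write $\sigma^n(\xi)=T+c_n+\eta_n$. By Proposition \ref{p:shift} we have $|\eta_n|=q^{-1}$ and
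\begin{equation}\label{e:eta}
\eta_n=\frac{c_n^2-\nu}{2T+c_{n+1}-c_n+\eta_{n+1}}.
\end{equation}
With $a_n$ as in the statement, let $\alpha_n=a_n+\lambda_n\eta_n$. Then $\alpha_0=\xi$, the polynomial part of $\alpha_n$ is $a_n$, and \eqref{e:eta} gives
\[\frac{1}{\alpha_n-a_n}=\frac{1}{\lambda_n\eta_n}=\lambda_{n+1}(2T+c_{n+1}-c_n+\eta_{n+1})=\alpha_{n+1}.\]
Thus the $\alpha_n$ are the complete quotients of $\xi$, and the expansion does not terminate.
\end{proof}

\subsection{Riccati equations on the circle}
The following lemma converts a Riccati equation for $\xi_u$ into an equation for $u$ with only one unknown coefficient.

\begin{lem}\label{l:Riccati}
Let $u\in\calE$ be separably algebraic of degree $m\geq2$, and assume that $u^2+\pi$ is not a square in $K(u)$. Then $\xi_u$ has degree $2m$. If $\xi_u$ satisfies a Riccati equation, then there is $a\in K$ such that
\begin{equation}\label{e:uRiccati}
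u'=2a(u^2+\pi)+\frac{T}{\pi}\,u.
\end{equation}
\end{lem}
\begin{proof}
Write $\xi=\xi_u=u+w$ with $w^2=u^2+\pi$. By Lemma \ref{l:param} we have $K(\xi)=K(u,w)$. This field is a quadratic extension of $K(u)$, so it is separable of degree $2m$ over $K$. Let $\tilde\xi=u-w$ be the conjugate of $\xi$ over $K(u)$. Then
\[\xi+\tilde\xi=2u,\qquad\xi\tilde\xi=-\pi,\qquad\xi^2+\tilde\xi^2=4u^2+2\pi.\]
Suppose that $\xi$ satisfies \eqref{e:Riccati}. Then $\tilde\xi$ satisfies the same equation. Differentiating the product $\xi\tilde\xi$ we get
\[-2T=a\xi\tilde\xi(\xi+\tilde\xi)+2b\xi\tilde\xi+c(\xi+\tilde\xi)=2(c-a\pi)u-2b\pi.\]
Since $u\notin K$, this forces $c=a\pi$ and $b=T/\pi$. Differentiating the sum $\xi+\tilde\xi$ now gives
\[2u'=a(4u^2+2\pi)+2bu+2c=4a(u^2+\pi)+\frac{2T}{\pi}\,u.\qedhere\]
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{t:circle}}
By Lemma \ref{l:param} and Corollary \ref{c:cf}, each $\xi_u$ is flat. Rescaling the $n$-th level of \eqref{e:J} by $\lambda_n$ turns it into the regular continued fraction of Corollary \ref{c:cf}, so \eqref{e:J} holds with $c_n$ the digit of $\sigma^n(\xi_u)$. The $c_n$ are unique, since they can be recovered one at a time from the partial quotients.

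It remains to show that every sequence $(c_n)$ is the sequence of digits of exactly one point. The set $\calC$ is nonempty and closed in $T+\calO$, and hence it is compact. By Proposition \ref{p:shift}, the points whose first $n+1$ digits are $c_0,\ldots,c_n$ form the set
\[\psi_{c_0}\circ\cdots\circ\psi_{c_n}(\calC).\]
These sets are nonempty, compact and nested, and their diameters tend to zero. Their intersection is thus a single point.
\qed

\subsection{Proof of Theorem \ref{t:main}}
Let $m\geq2$, and put
\[g(X)=X(X-1)(X+1)^{m-2},\qquad s=\frac{\pi^2}{T^4(T^2-1)}.\]
Since $p$ is odd, both $0$ and $1$ are simple roots of $g$. We look at the polynomial $g(X)-s$ at three places of $K$.

At infinity we have $s\in T^{-2}\calE$. By Hensel's lemma there is a unique $u\in T^{-2}\calE$ with $g(u)=s$, and it is separably algebraic. By Theorem \ref{t:circle}, the algebraic series $\xi_u$ is flat.

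At $T=1$ the function $s$ has a simple pole. Let $v$ be an extension to $K(u)$ of the valuation at this place. Then $v(g(u))=-1$, so $v(u)<0$ and hence $v(u)=-1/m$. It follows that $[K(u):K]\geq m$. Thus $u$ has degree $m$, and $g(X)-s$ is its minimal polynomial.

At $\pi$ we have $v_\pi(s)=2$. By Hensel's lemma, $g(X)-s$ has roots $u_0,u_1\in K_\pi$ that are congruent modulo $\pi$ to $0$ and $1$ respectively. They satisfy
\[v_\pi(u_0)=2,\qquad v_\pi(u_1)=0,\]
and each of them defines a $K$-embedding of $K(u)$ into $K_\pi$. Since $v_\pi(u_0^2+\pi)=1$, the element $u^2+\pi$ is not a square in $K(u)$. Lemma \ref{l:Riccati} therefore applies, and $\xi_u$ has degree $2m$.

Suppose now that $\xi_u$ satisfies a Riccati equation. Then \eqref{e:uRiccati} holds, with the same $a\in K$, for both $u_0$ and $u_1$. For $u_0$, the terms $u_0'$ and $Tu_0/\pi$ have valuation at least one, while $u_0^2+\pi$ has valuation exactly one. Hence $v_\pi(a)\geq0$. For $u_1$, the terms $u_1'$ and $2a(u_1^2+\pi)$ then have nonnegative valuation, while $v_\pi(Tu_1/\pi)=-1$. This is a contradiction.

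Finally, the series \eqref{e:quartic} is $\xi_u$ for $u=\sqrt{1+T^{-4}}\in\calE$, so it is flat. As $T^4+1$ is squarefree, $u$ has degree two. We have
\[u^2+\pi=T^{-4}\Delta,\qquad\Delta=T^6+(1-\nu)T^4+1.\]
If this were a square in $K(u)$, then one of $\Delta$ and $(T^4+1)\Delta$ would be the square of a polynomial. These are even polynomials of degrees $6$ and $10$, so the square root would be odd and would vanish at $T=0$. This is impossible, since both have constant term $1$. By Lemma \ref{l:Riccati}, $\xi_u$ has degree four. Moreover,
\[u'=-\frac{2u}{T(T^4+1)}\qquad\text{and}\qquad u^2+\pi\in K.\]
Comparing the coefficients of $u$ in \eqref{e:uRiccati} would give $-2\pi=T^2(T^4+1)$, which is false. So this series satisfies no Riccati equation either.
\qed

\subsection{Proof of Theorem \ref{t:Hall}}
The summands will come from a transversal intersection of two circles. Separating the polynomial part of $\alpha$, and then the even and odd parts of the remainder, we write
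\begin{equation}\label{e:alpha}
\alpha=P+A+T^{-1}B,\qquad P\in\F_q[T],\quad A\in T^{-2}\calE,\quad B\in\calE.
\end{equation}
Both $A$ and $B$ are algebraic. Let $B_0$ be the constant term of $B$. Since $q\geq3$, every element of $\F_q$ is a sum of two nonzero elements. As $\nu\neq0,1$, we can thus choose $a,b\in\F_q^*$ with
\[-a\nu+b(1-\nu)=2B_0.\]

Consider the following system over $\calE$, in the unknowns $u_1,u_2,x_1,x_2$:
\begin{equation}\label{e:system}
\begin{aligned}
T^{-2}x_1^2+2x_1&=u_1^2-\nu,&\qquad au_1+bu_2&=A+b,\\
T^{-2}x_2^2+2x_2&=u_2^2-\nu,&ax_1+bx_2&=B.
\end{aligned}
\end{equation}
Modulo $T^{-2}$ it has the solution
\[(u_1,u_2,x_1,x_2)=\Big(0,\;1,\;-\frac{\nu}{2},\;\frac{1-\nu}{2}\Big).\]
The linearized system at this point is
\[dx_1=0,\qquad dx_2=du_2,\qquad a\,du_1+b\,du_2=0,\qquad a\,dx_1+b\,dx_2=0,\]
which has only the zero solution. By Hensel's lemma, \eqref{e:system} has a solution in $\calE^4$. Its coordinates are algebraic over $K(A,B)$, and hence over $K$.

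The two quadratic equations say that $(T+T^{-1}x_i)^2=u_i^2+\pi$, so that $\xi_{u_i}=u_i+T+T^{-1}x_i$. The two linear equations then give
\[a\xi_{u_1}+b\xi_{u_2}=A+T^{-1}B+b+(a+b)T.\]
Consequently,
\[\alpha=a\xi_{u_1}+\big(b\xi_{u_2}+P-b-(a+b)T\big).\]
Both summands are algebraic, and both are flat by Theorem \ref{t:circle}.

For the second assertion, let $K_0=\F_q(T^2)$. The series $A$ and $B$ lie in $\F_q((T^{-2}))$ and are algebraic over $K_0$. They are separable over $K_0$, since the completion of a global field is a separable extension of it. By the primitive element theorem, $K_0(A,B)=K_0(u)$ for some even algebraic series $u$. After multiplying $u$ by a power of $T^{-2}$ we may assume that $u\in\calE$. The series $\xi=\xi_u$ is then flat and algebraic. By Lemma \ref{l:param} and \eqref{e:alpha}, we have $\alpha\in K(u)\subseteq K(\xi)$.
\qed

\begin{thebibliography}{99}

\bibitem{BS76}
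L.~E. Baum and M.~M. Sweet, \emph{Continued fractions of algebraic power series in characteristic 2}, Ann. of Math. (2) \textbf{103} (1976), 593--610.

\bibitem{BS77}
L.~E. Baum and M.~M. Sweet, \emph{Badly approximable power series in characteristic 2}, Ann. of Math. (2) \textbf{105} (1977), 573--580.

\bibitem{BG12}
W.~Bosma and D.~Gruenewald, \emph{Complex numbers with bounded partial quotients}, J. Aust. Math. Soc. \textbf{93} (2012), 9--20.

\bibitem{DVZ12}
M.~Derevyagin, L.~Vinet, and A.~Zhedanov, \emph{CMV matrices and little and big $-1$ Jacobi polynomials}, Constr. Approx. \textbf{36} (2012), 513--535.

\bibitem{Hall47}
M.~Hall, Jr., \emph{On the sum and product of continued fractions}, Ann. of Math. (2) \textbf{48} (1947), 966--993.

\bibitem{Hines19}
R.~Hines, \emph{Badly approximable numbers over imaginary quadratic fields}, Acta Arith. \textbf{190} (2019), 101--125.

\bibitem{Lang02}
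S.~Lang, \emph{Algebra}, revised third ed., Graduate Texts in Mathematics, vol. 211, Springer, New York, 2002.

\bibitem{LR02}
A.~Lasjaunias and J.-J. Ruch, \emph{Algebraic and badly approximable power series over a finite field}, Finite Fields Appl. \textbf{8} (2002), 91--107.

\bibitem{LY15}
A.~Lasjaunias and J.-Y. Yao, \emph{Hyperquadratic continued fractions over a finite field of odd characteristic with partial quotients of degree 1}, arXiv:1405.2171.

\bibitem{Mahler49}
K.~Mahler, \emph{On a theorem of Liouville in fields of positive characteristic}, Canad. J. Math. \textbf{1} (1949), 397--400.

\bibitem{MR86}
W.~H. Mills and D.~P. Robbins, \emph{Continued fractions for certain algebraic power series}, J. Number Theory \textbf{23} (1986), 388--404.

\bibitem{Schmidt00}
W.~M. Schmidt, \emph{On continued fractions and Diophantine approximation in power series fields}, Acta Arith. \textbf{95} (2000), 139--166.

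\end{thebibliography}

\end{document}
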